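\documentclass[pra,aps,twocolumn]{revtex4-2}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\begin{document}
\title{Phases and multistability of a two-component Bose-Einstein condensate in an optical cavity without mode truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an immiscible two-component Bose-Einstein condensate in a driven cavity, using the full Gross-Pitaevskii energy in the thermodynamic limit. An earlier numerical search within a two-mode approximation found five phases. For weak immiscibility, we prove that this list is complete at every pump strength, and we obtain the transition point and the order of the phases in closed form. The transitions occur at an almost constant photon number, which produces bistability at any positive detuning and tristability in an explicit parameter range. Above a sharp value of the intercomponent repulsion, strong pumping destroys the stripes and restores phase separation. Finally, we prove that the list is incomplete in general: a dense balanced mixture has a stable sixth phase, in which two different stripe patterns coexist.
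\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Whether two fluids mix is decided by a competition between the forces among like and unlike particles. Two-component Bose-Einstein condensates (BECs) allow this competition to be observed and tuned \cite{hall,papp}. In uniform mean-field theory, the components either mix or separate completely. Quantum fluctuations can add a mixed bubble that coexists with a pure component \cite{naidon}, and a wall can support a wetting film \cite{indekeu}.

An optical cavity adds feedback, since the light forms a lattice for the atoms and the atoms shift the resonance. This leads to bistability for a single component \cite{gupta,brennecke} and to multistability for spinor gases \cite{zhou,dong}. A binary condensate has also been studied recently under transverse pumping, without contact interactions \cite{lin}.

Ali, Saif, and Saito \cite{ali} showed that immiscibility strongly changes the hysteresis of an axially pumped cavity. A Monte Carlo search within a two-mode approximation gave them five phases, built from two pure regions and one stripe region, and no others. For a fixed lattice acting oppositely on the two components, Ali and Saito \cite{ali2} later explained such coexistence by common tangents to a numerically minimized one-harmonic energy. These works leave open whether the list is complete, what selects among the phases, and what happens in deep lattices. Here we address these questions analytically, keeping all modes.

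The plan of the paper is as follows. Section~\ref{sec:model} defines the model. Section~\ref{sec:results} states the results and compares them with published data. Section~\ref{sec:var} derives the phase diagram and the multistability, and Sec.~\ref{sec:dense} constructs the sixth phase. Section~\ref{sec:concl} concludes.

\section{Model}
\label{sec:model}
We use the untrapped model of Ref.~\cite{ali}, in a periodic box of volume $V$ in any dimension. The masses are equal, $g_{11}=g_{22}=g>0$, and
\begin{equation}
\gamma=g_{12}/g-1>0 .
\end{equation}
The cavity mode is $\cos kx$. Lengths are measured in units of $k^{-1}$ and energies in units of the recoil energy. The pump amplitude is $\eta$, the decay rate is $\kappa$, the effective detuning is $\delta_c$, and the photon number is $|\alpha|^2$. The light shifts per photon $U_j$ are nonzero and unequal. By relabeling the components and shifting $x$, we can take $U_1\ge|U_2|$.

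We absorb $g$ into the wave functions, $\psi_j=\sqrt g\,\Psi_j$, and write $\rho_j=|\psi_j|^2$. Spatial averages are denoted by $\langle\cdot\rangle$. For $N=N_1+N_2$ atoms, we define $\bar n_j=gN_j/V>0$, $\bar n=\bar n_1+\bar n_2$, $\bar c=N_1/N$, and
\begin{equation}
s=|\alpha|^2/N,\qquad u_j=NU_j/2,\qquad P=\eta^2/N .
\end{equation}
Adiabatic elimination of the cavity field gives
\begin{equation}
s=\frac{P}{(\delta_c-\Theta)^2+\kappa^2},\quad
\Theta=-\frac1{\bar n}\sum_ju_j\langle\rho_j\cos2x\rangle ,
\label{eq:s}
\end{equation}
where $\Theta$ is the shift of the resonance. The steady states of the Gross-Pitaevskii (GP) equations are the stationary points of \cite{zhou,ali}
\begin{align}
\frac{E_{\rm eff}}N={}&\frac1{\bar n}\Big\langle\sum_j|\nabla\psi_j|^2+\frac{(\rho_1+\rho_2)^2}2+\gamma\rho_1\rho_2\Big\rangle\nonumber\\
&+\frac P\kappa\tan^{-1}\frac{\delta_c-\Theta}\kappa .
\label{eq:E}
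\end{align}

We take the limit of a large box at fixed $\bar n_j$, $u_j$, and $P$. Let $W(\Theta)$ be the minimum of the first line of Eq.~(\ref{eq:E}) at given $\Theta$ in this limit. We call a state \emph{stable} if it attains $W(\Theta)$ and $\Theta$ is a local minimum of
\begin{equation}
\mathcal E(\Theta)=W(\Theta)+\frac P\kappa\tan^{-1}\frac{\delta_c-\Theta}\kappa .
\end{equation}
This definition excludes states that can lower their energy by nucleating a small volume fraction of another structure. It is therefore stricter than local stability within a variational ansatz.

\section{Steady states of an ideal system}
\label{sec:results}
We call a region a stripe region if both components are present in every lattice period. The phases of Ref.~\cite{ali} are as follows.\\
Phase 1: pure component 1 and pure component 2.\\
Phase 2: a single stripe region.\\
Phase 3: a stripe region and pure component 2.\\
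Phase 4: a stripe region and pure component 1.\\
Phase 5: a stripe region and both pure regions.

(i) For all parameters, a stable state consists of regions with the period of the lattice and no transverse structure. The function $W$ is convex, $s=W'(\Theta)$, and all stable states lie on the single curve
\begin{equation}
P(\Theta)=W'(\Theta)\,[(\delta_c-\Theta)^2+\kappa^2].
\label{eq:curve}
\end{equation}
Its rising parts are stable and its falling parts are unstable.

(ii) Fix $\bar n$, $\bar c$, and $u_j$. There is $\gamma_0>0$ such that, for $\gamma<\gamma_0$ and all $\eta$, $\delta_c$, and $\kappa$, every stable state is one of phases 1--5. Phases 3--5 occur only in a window $|\alpha|^2=|\alpha_c|^2[1+O(\gamma)]$, where
\begin{equation}
|\alpha_c|^2=\frac{\sqrt{32\gamma(\bar n+2)}}{U_1-U_2}.
\label{eq:ac}
\end{equation}
The system is in phase 1 below this window and in phase 2 above it. Define
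\begin{equation}
c_*=\frac12+\frac{U_1+U_2}{U_1-U_2}\,
\frac{3(5\bar n^2+52\bar n+108)}{\bar n(11\bar n^2+122\bar n+236)} .
\label{eq:cstar}
\end{equation}
Apart from the borderline cases $c_*=\bar c$ and $c_*=1$, the order of the phases with increasing photon number is
\begin{equation}
\begin{array}{ll}
1\to5\to4\to2 &\quad (c_*<\bar c),\\
1\to5\to3\to2 &\quad (\bar c<c_*<1),\\
1\to3\to2 &\quad (c_*>1).
\end{array}
\label{eq:seq}
\end{equation}
In phase 5, the fraction of component 1 in the stripe region is $c_*+O(\gamma)$.

(iii) Although the photon number is almost constant in the window, the shift is not. For $|\alpha|^2=O(|\alpha_c|^2)$, and up to a relative error $O(\gamma)$,
\begin{equation}
\Theta=\frac{N|\alpha|^2}{16}\Big[(1-\lambda)\overline{U^2}+\lambda(U_1-U_2)^2X\Big].
\label{eq:Theta}
\end{equation}
Here $\lambda=\bar n/(\bar n+2)$ and $\overline{U^2}=\bar cU_1^2+(1-\bar c)U_2^2$, and $X$ rises from $0$ in phase 1 to $\bar c(1-\bar c)$ in phase 2. Let $\Theta_1<\Theta_2$ be the two corresponding shifts at $|\alpha_c|^2$.

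For any fixed $\delta_c>0$ and $\kappa$, the system is bistable in a range of $\eta$ once $\gamma$ is small enough. By comparison, a medium with $\Theta\propto|\alpha|^2$ needs $\delta_c>\sqrt3\kappa$. If $\delta_c$ and $\kappa$ are scaled as $\sqrt\gamma$ and satisfy
\begin{equation}
\delta_c>3\Theta_2,\qquad \kappa^2<\Theta_2(\delta_c-\Theta_2),
\label{eq:tri}
\end{equation}
then for small $\gamma$ there is a range of $\eta$ with three stable states.

(iv) For arbitrary $\gamma$ and $U_2>0$, sufficiently strong pumping gives phase 2 if $\gamma<\gamma_\infty$ and phase 1 if $\gamma>\gamma_\infty$, where
\begin{equation}
(1+\gamma_\infty)^2=\cosh\Big(\frac14\ln\frac{U_1}{U_2}\Big).
\label{eq:ginf}
\end{equation}
For $U_2<0$, it always gives phase 2.

(v) For every sufficiently small $\gamma$, there are a density $\bar n\propto\gamma^{-5/2}$, light shifts $U_1>U_2>0$, and cavity parameters for which a mixture with $N_1=N_2$ has a stable state outside the list.\\
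Phase 6: a region with thin stripes of component 2, a region with thicker stripes, and a third region rich in component 2.\\
This is compatible with (ii), where the density and light shifts are held fixed as $\gamma\to0$.

We can compare these formulas with published numerical values. Since $\gamma\bar n$ is of order one in the immiscible cases, the comparison is only indicative. The parameters of Ref.~\cite{ali2} correspond to $\bar n=30$, $\gamma=0.02$, and $U_2=-U_1$. Equations~(\ref{eq:ac}) and (\ref{eq:cstar}) give three-region coexistence with $c_*=1/2$ at a lattice strength $U=1.13$ in the units of that work. The reported value is $U\simeq1.1$.

Reference~\cite{ali} uses $U_1=2U_2=0.25$, $N=1.2\times10^5$, $\delta_c=1200$, $\kappa=400$, and a coupling $\tilde g=1000$ whose normalization is given differently in two sections. We take $\bar n_j=\tilde g/(2\pi)^2$, or $\bar n=50.7$, because this choice matches the data. Equations~(\ref{eq:curve}) and (\ref{eq:Theta}) then place the jumps of the mixed branch at $\eta=2880$ and $2180$, compared with the reported $2920$ and $2220$ at $\gamma=0$. The continuation of the separated branch folds at $5410$, compared with the variational value $5400$. For $\gamma=0.03$, coexistence becomes stable at $\eta=\kappa|\alpha_c|=3020$, and it was seen near $3000$.

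For these parameters $c_*=0.58$. Equation~(\ref{eq:seq}) thus accounts for the appearance of phases 5 and 3, and the absence of phase 4, in the GP simulations of Ref.~\cite{ali}. Moreover, $\gamma_\infty=0.0075$ is below all the immiscible values used there. In the thermodynamic limit, those stripes must therefore disappear again at stronger pumping.

\section{Variational approach}
\label{sec:var}
We first reduce the problem to half a lattice period. For real $\psi_j\ge0$ on $0\le x\le\pi/2$, with free end points, let
\begin{align}
\Omega=\Big\langle&\sum_j\big[\psi_j'^2+(su_j\cos2x-\mu_j)\rho_j\big]\nonumber\\
&+\tfrac12(\rho_1+\rho_2)^2+\gamma\rho_1\rho_2\Big\rangle .
\label{eq:Omega}
\end{align}
The pressure $\Pi(\mu_1,\mu_2,s)=-\min\Omega$ is convex. We call the minimizers \emph{bulk states}. They solve the GP equations with zero end slopes, so reflection extends them to solutions of period $\pi$. Each component is either positive everywhere or absent.

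In the large box, every line parallel to the $x$ axis consists of reflected copies of this interval. Dropping transverse and phase gradients, and using $\Omega\ge-\Pi$ on each copy, we obtain
\begin{equation}
\bar nW(\Theta)\ge\max_{\mu_1,\mu_2,s}\Big[\sum_j\mu_j\bar n_j+s\bar n\Theta-\Pi\Big].
\label{eq:legendre}
\end{equation}
The maximum is attained throughout the allowed range $|\Theta|<\sum_j|u_j|\bar n_j/\bar n$. At the maximum, $(\bar n_1,\bar n_2,\bar n\Theta)$ is a subgradient of $\Pi$. Since $\Pi$ is a maximum of affine functions, this vector is a convex combination of the corresponding vectors of bulk states. Filling slabs with these states costs only a surface energy, and hence Eq.~(\ref{eq:legendre}) is an equality.

Thus any mixture of bulk states with common $(\mu_1,\mu_2,s)$ attains $W$. Conversely, in a state attaining $W$, all but a vanishing fraction of the intervals have $\Omega\to-\Pi$, and so approach bulk states. The GP equation of a bulk state determines $s$, so the convex function $W$ has the unique slope $W'=s$. Finally,
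\begin{equation}
\mathcal E'(\Theta)=\frac{P(\Theta)-P}{(\delta_c-\Theta)^2+\kappa^2},
\label{eq:slope}
\end{equation}
which proves (i).

Let $e(n_1,n_2)$ be the minimum of Eq.~(\ref{eq:Omega}) at $\mu_j=0$ with $\langle\rho_j\rangle=n_j$. The bulk states are the points where $e$ touches the plane $\sum_j\mu_jn_j-\Pi$. Write $\psi_j=\sqrt{n_j}\chi_j$. Then $\chi_j$ is the normalized ground state of $H_j+\Phi_j$, where
\begin{equation}
H_j=-\partial_x^2+su_j\cos2x,\quad \Phi_j=\sum_iG_{ji}n_i\chi_i^2,
\label{eq:fixed}
\end{equation}
with $G_{jj}=1$ and $G_{12}=G_{21}=1+\gamma$. This is a fixed-point equation for $\Phi_j$ that is analytic in all parameters, even at $n_j=0$. We treat small, large, and intermediate $s$ in turn. We write $n=n_1+n_2$ and $c=n_1/n$, and $C$ denotes constants independent of the small or large parameter.

\emph{Shallow lattice.} At $s=\gamma=0$ the minimizer is uniform. On the harmonic $\cos2lx$, the linearized fixed-point equation has determinant $1+n/(2l^2)\neq0$. By the implicit function theorem, the minimizer remains unique and $e$ is analytic for small $s$ and $\gamma$. The reflection $x\to\pi/2-x$ shows that $e$ is even in $s$.

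At $\gamma=0$, convexity in the densities gives
\begin{equation}
e=\max_\Phi\Big[\sum_jn_jE(su_j\cos2x+\Phi)-\tfrac12\langle\Phi^2\rangle\Big],
\end{equation}
where $E$ is the lowest eigenvalue in the indicated potential. For $y'=O(y^2)$, perturbation theory gives
\begin{align}
E(y\cos2x+y'\cos4x)={}&-\frac{y^2}8+\frac{7y^4}{2048}+\frac{3y^2y'}{128}\nonumber\\
&-\frac{y'^2}{32}+O(y^6).
\end{align}
Maximizing over the first harmonic of $\Phi$ yields the screened amplitudes
\begin{equation}
y_j=s\{u_j-\lambda[cu_1+(1-c)u_2]\},\quad\lambda=\frac n{n+2}.
\end{equation}
The second harmonic is $y'=3\sum_jn_jy_j^2/[8(n+8)]$. The dependence on $\gamma$ follows from $\partial e/\partial\gamma=\langle\rho_1\rho_2\rangle\simeq n_1n_2(1+y_1y_2/8)$.

Let $v=s(u_1-u_2)$, and let an overline denote the average over components with weights $c$ and $1-c$. We obtain $e/n=n/2+h_1+h_2+O((s^2+\gamma)^3)$, with
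\begin{align}
h_1&=c(1-c)\Big(\gamma n-\frac{\lambda v^2}8\Big)-\frac{(1-\lambda)s^2}8\overline{u^2},\label{eq:h1}\\
h_2&=\frac{\gamma n}8c(1-c)y_1y_2+\frac{7\,\overline{y^4}}{2048}+\frac{9n\,(\overline{y^2})^2}{2048(n+8)} .
\label{eq:h2}
\end{align}

Coexisting regions share the pressure but not the density. We therefore apply the common-tangent construction \cite{naidon,ali2} to the enthalpy $h(c)=\min_n(e+\Pi)/n$. The bulk states are the points where $h$ touches the line $\mu_1c+\mu_2(1-c)$ from above. With $n_0=\sqrt{2\Pi}$, the minimum lies at $n\simeq n_0(1-\partial_nh_1)$, and
\begin{equation}
h=n_0+h_1+h_2-\frac{n_0}2(\partial_nh_1)^2+O((s^2+\gamma)^3),
\label{eq:h}
\end{equation}
where all terms are evaluated at $n_0=\bar n+O(s^2+\gamma)$. By analyticity, the error bound also holds for derivatives in $c$.

It follows that $h''=\lambda v^2/4-2\gamma\bar n+O((s^2+\gamma)^2)$. Hence there is $s_0>0$, independent of $\gamma$, such that for $s\le s_0$ the sign of $h''$ is fixed outside a window $v^2=8\gamma(\bar n+2)+O(\gamma^2)$. This is Eq.~(\ref{eq:ac}). Below the window $h$ is concave, giving phase 1. Above it $h$ is convex, giving phase 2.

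Inside the window, the second-order terms decide. Put $m=c-1/2$ and $B=(1-\lambda)(U_1+U_2)/[2(U_1-U_2)]$. To the required order, $\gamma n=\lambda v^2/8$ and
\begin{align}
y_{1,2}&=v(B-\lambda m\pm\tfrac12),\nonumber\\
\partial_nh_1&=\gamma(-\lambda m^2+2Bm+{\rm const}).
\label{eq:dn}
\end{align}
The second-order terms are thus quartic polynomials in $m$. Their two leading coefficients are listed in Table~\ref{tab}, and the two columns sum to
\begin{equation}
-\frac{4(59-57\lambda+9\lambda^2)}{4-3\lambda},\qquad
\frac{24(27-28\lambda+6\lambda^2)}{4-3\lambda}.
\end{equation}
Up to a linear function of $c$, we can therefore write
\begin{equation}
h=c(1-c)[K(c-c_*)^2-\sigma]+O(\gamma^3).
\label{eq:quartic}
\end{equation}
Matching the coefficients $-K$ of $m^4$ and $2K(c_*-1/2)$ of $m^3$ gives Eq.~(\ref{eq:cstar}) and
\begin{equation}
K=\frac{\gamma^2\bar n^3(11\bar n^2+122\bar n+236)}{8(\bar n+2)^2(\bar n+8)}>0 .
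\end{equation}
The remaining parameter is $\sigma=\lambda(n_0)v^2/8-\gamma n_0+{\rm const}\times\gamma^2$.

\begin{table}[tb]
\caption{\label{tab}Coefficients in Eq.~(\ref{eq:h}) of $m^4$, in units of $\lambda^3v^4/2048$, and of $m^3$, in units of $\lambda^2Bv^4/2048$.}
\begin{ruledtabular}
\begin{tabular}{ccc}
Term & $m^4$ & $m^3$\\ \hline
$y_1y_2$ & $-32$ & $64$\\
$\overline{y^4}$ & $7(\lambda-4)$ & $28(3-\lambda)$\\
$(\overline{y^2})^2$ & $\frac{9(2-\lambda)^2}{4-3\lambda}$ & $-\frac{36(2-\lambda)(1-\lambda)}{4-3\lambda}$\\
$(\partial_nh_1)^2$ & $-8(1-\lambda)$ & $32(1-\lambda)$
\end{tabular}
\end{ruledtabular}
\end{table}

Since $K>0$, the exact $h''$ is strictly concave for small $\gamma$. Suppose that the line touched $h$ at two interior points. Then $h''\ge0$ at both, and so $h''>0$ between them, which contradicts the equality of the slopes. There is thus at most one stripe state, and only phases 1--5 are possible.

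To find their order, let $\sigma$ increase in Eq.~(\ref{eq:quartic}). Phase 1 persists while the square bracket is positive on $[0,1]$. If $c_*<1$, it ends at $\sigma=0$, where the line touches at $c=0$, $c_*$, and $1$. This is phase 5. For $\bar c<\min(c_*,1)$, the relevant line afterwards passes through $c=0$ and is tangent at $c_s$, where
\begin{equation}
\sigma=K(c_*-c_s)(c_*+2-3c_s).
\end{equation}
This is phase 3. The point $c_s$ decreases from $\min(c_*,1)$, and phase 2 begins when $c_s=\bar c$. The case $\bar c>c_*$ follows from $c\to1-c$.

Let $X$ be the average of $c(1-c)$ over the regions, weighted by atom number. It increases through phase 5, and also through phase 3, where $X=\bar c(1-c_s)$. Averaging the volume per atom and using Eq.~(\ref{eq:dn}) gives $n_0-\bar n\simeq\gamma\bar n(\lambda X+{\rm const})$. Since $\partial\sigma/\partial n_0\simeq-\gamma\lambda$, we find
\begin{equation}
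\lambda(\bar n)v^2/8={\rm const}+\sigma+\gamma^2\bar n\lambda^2X+O(\gamma^3).
\end{equation}
The photon number therefore increases along the sequence. Outside the borderline cases, all the tangency conditions are nondegenerate, so the remainder only shifts the transitions. This gives Eq.~(\ref{eq:seq}).

Averaging $-\partial h_1/\partial s$ over the regions gives Eq.~(\ref{eq:Theta}). At fixed $\delta_c>0$ and $\kappa$, the function $P(\Theta)$ changes across the window by the factor
\begin{equation}
1-\frac{2\delta_c(\Theta_2-\Theta_1)}{\delta_c^2+\kappa^2}+O(\gamma),
\end{equation}
which is less than one because $\Theta_2-\Theta_1\propto\sqrt\gamma$. Since $P(0)=0$ and $P(\Theta)\to\infty$ as $s\to\infty$, Eq.~(\ref{eq:slope}) gives two minima for a range of $P$.

Next assume Eq.~(\ref{eq:tri}). To leading order, $P(\Theta)\propto\Theta[(\delta_c-\Theta)^2+\kappa^2]$ for $\Theta\ge\Theta_2$, so $P(\delta_c/3)>P(\Theta_2)>P(\delta_c)$. Also $P(\Theta_1)>P(\Theta_2)$. For $P$ slightly above $P(\Theta_2)$, the sign of $\mathcal E'$ thus alternates at $0$, $\Theta_1$, $\Theta_2$, $\delta_c/3$, $\delta_c$, and large $s$. This gives three minima and proves (iii).

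\emph{Deep lattice.} For large $s$, the ground state $\chi_j^0$ of $H_j$ has width of order $s^{-1/4}$, and the gap above its energy $E_j$ is of order $s^{1/2}$. Using $\chi_j^0$ as a trial state gives $0\le e-\sum_jn_jE_j\le Cs^{1/4}n^2$. The slopes of the convex hull at $(\bar n_1,\bar n_2)$ therefore obey $\mu_j-E_j\le Cs^{1/4}$. For a component present in a bulk state,
\begin{equation}
\mu_j-E_j=\langle\chi_j(H_j-E_j)\chi_j\rangle+\langle\Phi_j\chi_j^2\rangle .
\end{equation}
Both terms are nonnegative. The first is much smaller than the gap, so $\chi_j$ is close to $\chi_j^0$ and $\langle\chi_j^4\rangle\ge s^{1/4}/C$. The second then gives $n_j\le C$.

For all bounded densities, the same trial state gives $\langle\chi_j'^2\rangle\le Cs^{1/2}$, and hence $\max\Phi_j\le Cs^{1/4}$. The mean field is smaller than the gap by a factor $s^{-1/4}$, so Eq.~(\ref{eq:fixed}) is a contraction. Regular perturbation theory then gives
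\begin{equation}
\frac{\partial^2e}{\partial n_i\partial n_j}=G_{ij}\langle(\chi_i^0\chi_j^0)^2\rangle+O(1),
\label{eq:hess}
\end{equation}
uniformly for bounded $\gamma$ and $n_j$. The diagonal entries are of order $s^{1/4}$.

For $U_2>0$, the densities $(\chi_j^0)^2$ approach concentric Gaussians with exponents $\sqrt{2su_j}$. Their overlaps are the usual on-site couplings of a spin-dependent lattice \cite{duan}. The squared off-diagonal entry of Eq.~(\ref{eq:hess}), divided by the product of the diagonal entries, tends to
\begin{equation}
(1+\gamma)^2\frac{2(U_1U_2)^{1/4}}{\sqrt{U_1}+\sqrt{U_2}}=\Big(\frac{1+\gamma}{1+\gamma_\infty}\Big)^2 .
\end{equation}
For $U_2<0$ the wells are displaced and the ratio tends to zero. If the limit is below one, $e$ is strictly convex on the relevant densities, giving phase 2. If it exceeds one, the Hessian is indefinite and no mixed state touches the plane, giving phase 1. Since $\Theta$ is bounded, strong pumping implies large $s$ by Eq.~(\ref{eq:s}). This proves (iv). It also gives phase 2 for all small $\gamma$ and $s\ge s_1$, with $s_1$ independent of $\gamma$.

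\emph{Intermediate lattice.} We use the substitution of Lassoued and Mironescu \cite{lm}. For a positive solution $\psi_j$ and $\delta_j=\rho_j(w_j^2-1)$, the GP equations give
\begin{align}
&\Omega[\psi w]-\Omega[\psi]\nonumber\\
&\quad=\Big\langle\sum_j\rho_jw_j'^2+\tfrac12(\delta_1+\delta_2)^2+\gamma\delta_1\delta_2\Big\rangle .
\label{eq:LM}
\end{align}
At $\gamma=0$, $\Omega$ is convex in the densities, so averaging the coexisting densities gives a bulk state with both components positive. Its densities are not proportional, since otherwise the GP equations would make $v\cos2x$ constant. Equation~(\ref{eq:LM}) then vanishes only for $w_j=1$, so this bulk state is unique.

Suppose that two distinct bulk states $\psi$ and $\psi w$ coexist along a sequence $\gamma\to0$ with $s\in[s_0,s_1]$. Along a subsequence, $s$ and $\mu_j$ converge, and both states tend uniformly to the unique limit state. Divide Eq.~(\ref{eq:LM}), which vanishes, by the square of $d=\max_{j,x}|w_j-1|$. The functions $(w_j-1)/d$ then converge along a subsequence to constants $\xi_j$, not both zero, with $\rho_1\xi_1+\rho_2\xi_2=0$. This is impossible, as just shown. Hence phase 2 fills $[s_0,s_1]$ for small $\gamma$, which completes the proof of (ii).

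\section{Dense system}
\label{sec:dense}
We now prove (v). We tune the chemical potential of a dense condensate to the top of the lattice barriers. A film of component 2 on a barrier can then have any thickness at no leading-order cost, and the corrections select two different thicknesses.

Let $\epsilon=\gamma^{1/4}$ and $\ell^{-2}=a\epsilon^3$, where the constant $a>0$ is fixed below. In this section, primes and integrals refer to $r=\ell x\in[0,L]$, with $L=\pi\ell/2$. Define
\begin{gather}
p=\ell\sin x,\quad q=pp',\quad Q=p^2+\epsilon^2,\nonumber\\
\omega=3-4p^2/\ell^2,\quad z=-\nu+\zeta p^2/\ell^2,\nonumber\\
M=p^2-\beta\epsilon^3,\quad w=-\omega+\epsilon^3z,
\end{gather}
where $\beta=1/20$, and $\nu$ and $\zeta$ are bounded control parameters. Note that $q^2=p^2-p^4/\ell^2$ and $(p^2q)'=\omega p^2$. We choose $\mu_j$ and $su_j$ so that
\begin{align}
\mu_1-su_1\cos2x&=\ell^2M/\gamma,\nonumber\\
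\mu_2-su_2\cos2x&=\ell^2(M-\gamma w)/\gamma .
\end{align}
This is possible because both sides are linear in $\sin^2x$, and it gives $1-U_2/U_1\simeq4a\gamma^{7/4}$.

Write $(\psi_1,\psi_2)=\ell\sqrt{R/\gamma}\,(\cos\theta,\sin\theta)$, $f=\sin^2\theta$, and $S=\sin\theta\cos\theta$. Up to a positive factor and a constant, $\Omega$ equals
\begin{equation}
F=\int\Big[(\sqrt R)'^2+\frac{(R-M)^2}{2\gamma}+R\theta'^2+R^2S^2+wRf\Big].
\end{equation}
Let $R=\phi^2$ be the minimizer at $\theta=0$, so that $\gamma\phi''=\phi(\phi^2-M)$. Let $\Delta F$ be the energy measured from this pure state. Every bulk state has $\Delta F\le0$.

\emph{Density bounds.} We use the fact that $b_1''/b_1\le b_2''/b_2$ at a maximum of the ratio $b_1/b_2$ of positive periodic functions. For a bulk state, the sum of the two GP equations shows that $\Sigma=\sqrt R(\cos\theta+\sin\theta)$ obeys
\begin{equation}
\gamma\Sigma''/\Sigma\le(1+\gamma)\Sigma^2-M+C\gamma ,
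\end{equation}
and so does $\phi$. For small $\epsilon$, the function $\sqrt{Q/2}$ obeys the strict opposite inequality. Indeed, $(\sqrt Q)''/\sqrt Q\ge\epsilon^2/Q^2-2/\ell^2$, and $t^{-2}+t/2>1.1$ for $t=Q/\epsilon^2$. Comparison gives $\Sigma^2\ge Q/2$ and
\begin{equation}
\phi^2\ge Q/2,\qquad R\ge\Sigma^2/2\ge Q/4 .
\label{eq:lower}
\end{equation}

Next let $Z=M\pm25\gamma/Q$. We have $Q+25\gamma/Q\le3Z$ everywhere for the upper sign, and wherever $Z\ge Q/2$ for the lower sign. At such points, $|Q'|\le2\sqrt Q$ and $|Q''|\le2$ give $|Z'|\le6Z/\sqrt Q$ and $|Z''|\le30Z/Q$, so that $|(\sqrt Z)''/\sqrt Z|\le24/Q$. Comparing $\phi$ with $\sqrt Z$, and using Eq.~(\ref{eq:lower}), we obtain
\begin{equation}
|\phi^2-M|\le25\gamma/Q .
\label{eq:layer}
\end{equation}
The excess density thus concentrates at $r=0$, with weight
\begin{equation}
A=\epsilon^{-3}\int(\phi^2-M)=\epsilon\int(\phi'/\phi)^2 .
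\end{equation}
Equation~(\ref{eq:layer}) and $p\ge2r/\pi$ give $A\le62$. Since $\phi^2(0)\le25\epsilon^2$ and $\phi^2(20\epsilon)\ge200\epsilon^2$, $\ln\phi$ rises by more than one over a length $20\epsilon$. The Cauchy-Schwarz inequality then gives $A\ge1/20$.

\emph{Energy bounds.} We complete a square in the manner of Bogomol'nyi \cite{bogo}, as is done for domain walls in uniform mixtures \cite{kasamatsu}. Put $Y=\theta'+qS$ and $D=R-p^2$. We factor out $\phi$ as in Eq.~(\ref{eq:LM}), and integrate $p^2qf'$ by parts using $q(0)=q(L)=0$. This gives the identity
\begin{align}
\Delta F={}&T+\int\phi^2(\sqrt R/\phi)'^2+\int\big[-2DqSY\nonumber\\
&+D(2q^2+R)S^2-\omega Df+\epsilon^3zRf\big],\label{eq:id}\\
T={}&\int\Big[RY^2+a\epsilon^3Rp^4S^2+\frac{(R-\phi^2)^2}{2\gamma}\Big].\nonumber
\end{align}

We split $D=-\beta\epsilon^3+(\phi^2-M)+(R-\phi^2)$ and set $J=1+\int f$. Equations~(\ref{eq:lower}) and (\ref{eq:layer}) and Young's inequality give
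\begin{gather*}
\int D^2f\le C(\epsilon^5J+\gamma T),\qquad |\phi^2-M|p^2S^2\le25\gamma f,\\
|2DqSY|\le\epsilon RY^2+4D^2f/\epsilon,\\
\epsilon^3|zD|f\le D^2f+C\epsilon^6f,\\
\int|R-\phi^2|(p^2S^2+f)\le C(\sqrt\epsilon\,T+\epsilon^{7/2}J).
\end{gather*}
The last line uses $p^4S^2\le4Rp^4S^2+f$. Together with $DR\ge Dp^2$ and $q^2\le p^2$, these estimates yield
\begin{align}
\Delta F\ge{}&(1-C\sqrt\epsilon)T-\int\omega(\phi^2-M)f-C\epsilon^{7/2}J\nonumber\\
&+\epsilon^3\int(zp^2f+\beta\omega f-3\beta p^2S^2).
\label{eq:key}
\end{align}
We also have $|f'|\le2|SY|+2pS^2$ and $p\le\ell$. Combining these with Eqs.~(\ref{eq:lower}) and (\ref{eq:key}), we find for every bulk state
\begin{equation}
\int(p^5|f'|+p^6S^2)\le\frac{CT}{\epsilon^3}\le C'\Big(1+\int p^2f\Big).
\label{eq:coercive}
\end{equation}
We call a bulk state a \emph{film} if $f(L)\le3/4$, and \emph{rich} if $f(L)\ge3/4$.

\emph{Films.} On $[L/2,L]$, either $f$ varies by more than $f(L)/4$, or it stays between $3f(L)/4$ and $15/16$. In both cases, $\ell^5f(L)$ is bounded by a constant times the left side of Eq.~(\ref{eq:coercive}). Inserting $f(r)\le f(L)+\int_r^L|f'|$ then gives $\int p^4f\le C(1+\int p^2f)$. Hence
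\begin{equation}
\int p^4f\le C,\quad T\le C\epsilon^3,\quad \Delta F\ge-C\epsilon^3 .
\label{eq:film}
\end{equation}
In particular, the fraction of component 2 is $O(\ell^{-3})$. Moreover, $\int|Y|\le(T\int4/Q)^{1/2}=O(\epsilon)$.

Consider a sequence of films with $\epsilon\to0$ along which $\nu$, $A$, and $\theta(0)$ converge. Then $\theta$ converges locally uniformly to a solution of $\theta'=-r\sin\theta\cos\theta$, so that
\begin{equation}
f\to f_\tau=\frac1{1+e^{r^2-\tau}},\qquad-\infty\le\tau<\infty .
\end{equation}
The first bound in Eq.~(\ref{eq:film}) excludes $\tau=\infty$ and controls the tails of the integrals in Eq.~(\ref{eq:key}). Let $I_l(\tau)=\int_0^\infty r^lf_\tau\,dr$. Integration by parts gives $\int r^2S^2=I_0/2$ and $\int r^6S^2=5I_4/2$ in the limit. By Fatou's lemma, $\liminf\Delta F/\epsilon^3\ge\mathcal F(\tau)$, where
\begin{equation}
\mathcal F(\tau)=-3Af_\tau(0)+\tfrac32\beta I_0-\nu I_2+\tfrac52aI_4 .
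\label{eq:limit}
\end{equation}
Conversely, the trial state $R=\phi^2$, $f=1/(1+e^{p^2-\tau'})$ has $Y=0$, and Eq.~(\ref{eq:id}) gives $\Delta F/\epsilon^3\to\mathcal F(\tau')$ for every $\tau'$. The limit $\tau$ must therefore minimize $\mathcal F$.

We now fix the constants, uniformly for $1/20\le A\le62$. For large $\tau$, $I_0\sim\tau^{1/2}$ and $I_2\sim\tau^{3/2}/3$. Choose $\tau_1>0$ with $\frac32\beta I_0(\tau_1)\ge187$, and set $\nu_1=1/I_2(\tau_1)$. Choose $\tau_2>\tau_1$ with $\frac32\beta I_0(\tau_2)-\nu_1I_2(\tau_2)<-188$. Since $I_0(0)\le\sqrt\pi/2<1$, we can take $a$ so small that $\mathcal F(0)<0$ for all $\nu\ge0$ and $\frac52aI_4(\tau_2)<1$.

For $0\le\nu\le\nu_1$, we have $\mathcal F(-\infty)=0$ and $\mathcal F(\tau_1)\ge0$, so neither point is a minimizer. At $\nu=0$, $\mathcal F\ge1$ for $\tau\ge\tau_1$, so all minimizers lie below $\tau_1$. At $\nu=\nu_1$, $\mathcal F\ge-187>\mathcal F(\tau_2)$ for $\tau\le\tau_1$, so all lie above $\tau_1$.

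Consequently, for small $\epsilon$, every film contains both components. It is either \emph{thin}, with $f(0)<f_{\tau_1}(0)$, or \emph{thick}, with $f(0)>f_{\tau_1}(0)$. Only thin films occur at $\nu=0$, and only thick films at $\nu=\nu_1$.

\emph{Rich states.} Equation~(\ref{eq:coercive}) gives $T\le C\epsilon^3\ell^3$ and $|f-f(L)|\le C\ell^3/p^5$. Thus $R/\ell^2\to\sin^2x$ in the mean square, and $f-f(L)\to0$ at each $x>0$. The fraction of component 2 is therefore at least $3/4-o(1)$. Equation~(\ref{eq:key}) gives
\begin{equation}
\frac{\Delta F}{\epsilon^3\ell^3}\ge f(L)\Big[\frac{3\pi\zeta}{16}-\frac{\pi(\nu+3\beta)}4\Big]-o(1).
\end{equation}
This is positive at $\zeta=\zeta_1\equiv2(\nu_1+3\beta)$, so no bulk state is rich there. At $\zeta=-1$, the trial state $R=\phi^2$, $f=1$ has $\Delta F\le-\epsilon^3\ell^3[3\pi/16-o(1)]$. By Eq.~(\ref{eq:film}), no bulk state is a film there.

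\emph{Coexistence.} Fix a small $\epsilon$. In the rectangle $0\le\nu\le\nu_1$, $-1\le\zeta\le\zeta_1$, let $\mathcal C_1$, $\mathcal C_2$, and $\mathcal C_3$ be the sets where a thin, thick, or rich bulk state exists, respectively. They cover the rectangle, and they are closed because limits of minimizers are minimizers. Regard the rectangle as a triangle with vertices $(0,\zeta_1)$, $(\nu_1,\zeta_1)$, and $(\nu_1/2,-1)$. We have shown that vertex $i$ lies in $\mathcal C_i$, and that the side joining vertices $i$ and $j$ lies in $\mathcal C_i\cup\mathcal C_j$. The Knaster-Kuratowski-Mazurkiewicz lemma \cite{kkm} states that three closed sets covering a triangle in this way have a common point.

At that point, three distinct bulk states share $(\mu_1,\mu_2,s)$. Two are stripe states consisting mostly of component 1, and the third consists mostly of component 2. They can therefore be combined with positive volume fractions so that $N_1=N_2$. The resulting density is $\bar n\simeq\ell^4/(2\gamma)=\gamma^{-5/2}/(2a^2)$.

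By Sec.~\ref{sec:var}, this mixture attains $W(\Theta)$. For any $\delta_c<\Theta$, the curve in Eq.~(\ref{eq:curve}) is rising at $\Theta$, so the mixture is stable at the pump $P=P(\Theta)$. This proves (v).

\section{Conclusions}
\label{sec:concl}
We have analyzed the stable states of an immiscible binary condensate in a cavity without truncating its modes. For weak immiscibility, the five known phases are the only ones, and their order is fixed by the number $c_*$. The nearly constant photon number across the transitions removes the usual detuning threshold for bistability and allows tristability. Strong pumping restores phase separation when $\gamma>\gamma_\infty$. In a dense mixture, two different stripe patterns can coexist, so the five-phase classification does not hold in general.

These results concern the energetic stability of the untrapped mean-field model with an adiabatic cavity field. We have not estimated $\gamma_0$ or the lifetimes of metastable branches. The construction of phase 6 is an existence proof, at densities far above those of present experiments. Whether this phase also occurs at moderate density remains open.

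\begin{thebibliography}{99}
\bibitem{hall} D. S. Hall, M. R. Matthews, J. R. Ensher, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. \textbf{81}, 1539 (1998).
\bibitem{papp} S. B. Papp, J. M. Pino, and C. E. Wieman, Phys. Rev. Lett. \textbf{101}, 040402 (2008).
\bibitem{naidon} P. Naidon and D. S. Petrov, Phys. Rev. Lett. \textbf{126}, 115301 (2021).
\bibitem{indekeu} J. O. Indekeu and B. Van Schaeybroeck, Phys. Rev. Lett. \textbf{93}, 210402 (2004); B. Van Schaeybroeck and J. O. Indekeu, arXiv:1409.6485.
\bibitem{gupta} S. Gupta, K. L. Moore, K. W. Murch, and D. M. Stamper-Kurn, Phys. Rev. Lett. \textbf{99}, 213601 (2007).
\bibitem{brennecke} F. Brennecke, S. Ritter, T. Donner, and T. Esslinger, Science \textbf{322}, 235 (2008).
\bibitem{zhou} L. Zhou, H. Pu, H. Y. Ling, and W. Zhang, Phys. Rev. Lett. \textbf{103}, 160403 (2009).
\bibitem{dong} Y. Dong, J. Ye, and H. Pu, Phys. Rev. A \textbf{83}, 031608(R) (2011).
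\bibitem{lin} J.-Y. Lin, W. Qin, and R. Liao, arXiv:2601.07772.
\bibitem{ali} A. Ali, F. Saif, and H. Saito, Phys. Rev. A \textbf{105}, 063318 (2022). Numerical values are quoted from arXiv:2202.13609.
\bibitem{ali2} A. Ali and H. Saito, Engineering mixing properties of fluids by spatial modulations, arXiv:2309.14728.
\bibitem{duan} L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. \textbf{91}, 090402 (2003).
\bibitem{lm} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{bogo} E. B. Bogomol'nyi, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
\bibitem{kasamatsu} K. Kasamatsu, H. Takeuchi, M. Tsubota, and M. Nitta, arXiv:1303.7052.
\bibitem{kkm} B. Knaster, C. Kuratowski, and S. Mazurkiewicz, Fund. Math. \textbf{14}, 132 (1929).
\end{thebibliography}

\end{document}
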